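\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\CP}{\mathbf C\mathrm P^1}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\sqrt{-1}}

\title[Einstein--Hermitian harmonic maps into quadrics]
{A short proof of the moduli theorem for Einstein--Hermitian harmonic maps
of the projective line into quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Macia and Nagatomo on
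the moduli of Einstein--Hermitian harmonic maps of constant K\"ahler angle from
the projective line into quadrics. One elementary lemma on bilinear forms gives
both the rigidity of such a map in projective space and the space of quadrics
containing it. The moduli space is then seen to be the unit ball of a norm. Its
boundary, the moduli space up to image equivalence, and the correspondence
between different Einstein--Hermitian constants are read off from this ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gr_n(\R^{n+2})$ be the complex quadric, viewed as the Grassmannian of
oriented $n$-planes, with tautological bundle $S$ and universal quotient bundle
$Q$. Give $\CP$ the round metric of area one. A smooth map
$f:\CP\to\Gr_n(\R^{n+2})$ pulls $Q$ back to a Hermitian line bundle $V$, whose
degree is called the \emph{degree} of $f$. It also pulls back the second
fundamental forms $H$ of $S$ and $K$ of $Q$, and
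\[A=\mathrm{Tr}(H\circ K)\in\Gamma(\mathrm{End}_{\R}V)\]
is its \emph{mean curvature operator} \cite{Na}. The map is
\emph{Einstein--Hermitian} (EH) when $A$ is a constant multiple of the identity.
Following Macia \& Nagatomo \cite{MN}, for integers $k$ and $l\geq0$ we call $f$
a \emph{$(k,\mathrm{EH}(l))$ map} when it has degree $k$ and
\[A=-\mu_l\,\id_V,\qquad \mu_l=2\pi\{2l(|k|+l+1)+|k|\}.\]

The purpose of this article is to give a simpler proof of their classification
(\cite{MN}, Main Theorem 1). Fullness and gauge equivalence are recalled in \S2.

\begin{main}[Theorem \ref{moduli}]
Put $d=|k|+2l$, and consider the full $(k,\mathrm{EH}(l))$ harmonic maps
$\CP\to\Gr_n(\R^{n+2})$ of constant K\"ahler angle.
\begin{enumerate}
\item Every such map has $n\leq 2d$.
\item For $n=2d$, their moduli space $\mathcal M_{k,l}$ up to gauge equivalence
is an open bounded convex body in
\[\bigoplus_{l<r\leq d/2}S^{2d-4r}\C^2.\]
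\item The boundary of this body parametrises the maps of the same kind, no
longer full, which take values in a totally geodesic
$\Gr_p(\R^{p+2})\subset\Gr_{2d}(\R^{2d+2})$ with $p<2d$.
\item That submanifold is the common zero set of the sections in
$(\R^{p+2})^\perp\subset\Gamma(Q)$.
\end{enumerate}
\end{main}

The proof in \cite{MN} has three parts. Nagatomo's generalisation \cite{Na} of
the theory of do Carmo \& Wallach \cite{DW} turns the problem into one about
symmetric endomorphisms of $S^d\C^2$, regarded as a real module. The Hermitian
endomorphisms are then excluded by the normal decomposition argument of Macia,
Nagatomo \& Takahashi \cite{MNT}. The remaining ones are sorted out by computing
the iterates of a contraction operator.

The closest later work is that of Chi, Xie \& Xu \cite{CXX}, who study these
maps as constantly curved spheres minimal in both the quadric and the ambient
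projective space. They start from the rigidity theorem of Bando \& Ohnita
\cite{BO} and Bolton, Jensen, Rigoli \& Woodward \cite{BJRW}, determine
separately the quadrics containing a Veronese map, and classify the real
orthogonal orbits of complex subspaces by singular value decomposition. The
symmetric form $B$ that we use as a parameter, and the bound on its singular
values, appear in \cite{CXX}; see also Jie \& Jiao \cite{JJ}. The same space of
quadrics had been found in invariant theory by Abdesselam \& Chipalkatti
\cite{AC}.

In the present proof, rigidity in projective space and the determination of the
quadrics are two cases of one statement, Lemma \ref{stair}. It follows from the
Leibniz rule, and no sum has to be evaluated. The polar decomposition of a real
matrix, used as in \cite{DW}, then gives the moduli space together with its
boundary. None of the results just discussed is assumed. Besides the basic
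geometry of Grassmannians and line bundles, we use only the Peter--Weyl theorem
and the Clebsch--Gordan decomposition for $\SU(2)$, and the weak conformality of
harmonic two-spheres.

The device behind Lemma \ref{stair} is old. Orthogonality relations are
propagated by differentiation throughout the theory of harmonic sequences (Eells
\& Wood \cite{EW}, Bolton \& Woodward \cite{BW}), and the identities involved
are those behind the three-term recursions for Clebsch--Gordan coefficients. Our
contribution is to reduce the whole theorem to this one step.

In \S2 and \S3 we lift the maps to $\SU(2)$ and write them as matrix
coefficients. The Main Theorem is proved in \S4. In \S5 we deduce the second
main theorem of \cite{MN}, which relates $\mathcal M_{k,l}$ to
$\mathcal M_{k,l-1}$.

\section{Mean curvature operator and equivariant lifts}

Put $N=n+2$. On $\C^N$ we write $u\cdot w=\sum u_jw_j$ and
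$\langle u,w\rangle=u\cdot\bar w$.

We identify $Q$ with $S^\perp$. A point $q$ of the quadric is then determined by
the oriented two-plane $Q_q\subset\R^N$, and rotation through a right angle
makes $Q$ a Hermitian line bundle. The connections on $S$ and $Q$ are obtained
by differentiating in $\R^N$ and projecting. The remaining components of the
derivative are the second fundamental forms:
\[Hs=(ds)^Q,\qquad Ke=(de)^S\qquad(s\in\Gamma(S),\ e\in\Gamma(Q)).\]
The form $K$ identifies the tangent bundle of the quadric, with its metric and
Levi-Civita connection, with $\mathrm{Hom}_{\R}(Q,S)$. As $H=-K^*$, we have
$|df|^2=-\mathrm{Tr}\,A$. The curvature of $Q$ is a non-zero constant multiple
of the K\"ahler form $\omega_Q$.

Each vector of $\R^N$ defines a section of $Q$ by orthogonal projection. A map
$f$ is \emph{full} if the resulting map $\R^N\to\Gamma(V)$ is injective, that
is, if the fibres of $V$ span $\R^N$.

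Write $\CP=G/\mathrm U(1)$, where $G=\SU(2)$ and $\zeta\in\mathrm U(1)$ stands
for $\mathrm{diag}(\zeta,\bar\zeta)$. Let
\[X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\]
Then $\mathfrak{su}(2)=\mathfrak u(1)\oplus\mathfrak m$, and for the metric of
area one $\mathfrak m$ has the orthonormal basis $\xi_1=\sqrt\pi\,(X-Y)$,
$\xi_2=\sqrt\pi\,\ii\,(X+Y)$. These matrices act on functions on $G$ as
left-invariant vector fields, and we set
\[\Delta=-\xi_1^2-\xi_2^2=2\pi(XY+YX).\]
The bundle $\mathcal O(k)$ is the quotient of $G\times\C$ by
$[g\zeta,z]=[g,\zeta^{-k}z]$. For $\xi\in\mathfrak m$ the curve $[g\exp t\xi]$
is a geodesic of $\CP$, and $[g\exp t\xi,z]$ is parallel along it for the
canonical connection.

\begin{defn}
A \emph{pair} $(f,\phi)$ of degree $k$ consists of a smooth map
$f:\CP\to\Gr_n(\R^N)$ and a unitary, connection-preserving isomorphism
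$\phi:\mathcal O(k)\to V$. The group $\mathrm O(N)$ acts on oriented two-planes,
hence on maps and on pairs. Two maps in one orbit are \emph{image equivalent},
and two pairs in one orbit are \emph{gauge equivalent}.
\end{defn}

The second half of the next lemma is a case of the generalised Takahashi theorem
of \cite{Na}. We prove it directly.

\begin{lemma}\label{lift}
The formula $\phi[g,z]=\sqrt2\,\re(zF(g))$ gives a bijection between pairs of
degree $k$ and smooth maps $F:G\to\C^N$ such that $F(g\zeta)=\zeta^{-k}F(g)$ and
\begin{gather}
\langle F,F\rangle=1,\qquad\langle\xi F,F\rangle=0\quad(\xi\in\mathfrak m),
\label{herm}\\
F\cdot F=0.\label{quad}
\end{gather}
The map $f$ is harmonic with $A=-\mu\,\id_V$ if and only if $\Delta F=\mu F$.
\end{lemma}

\begin{proof}
Write $F=(e_1-\ii\,e_2)/\sqrt2$ with $e_1,e_2$ real, so that $e_1=\phi[g,1]$ and
$e_2=\phi[g,\ii]$. The conditions $\langle F,F\rangle=1$ and $F\cdot F=0$ say
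that $e_1,e_2$ are orthonormal. Equivariance says that $\phi$, and with it the
oriented plane spanned by $e_1,e_2$, is well defined over $\CP$. Finally
$\langle\xi F,F\rangle=\ii\,(\xi e_1)\cdot e_2$. This vanishes exactly when
$e_1,e_2$ are parallel in $V$ along the curves $g\exp t\xi$, that is, when
$\phi$ preserves the connections.

Let $e$ be $e_1$ or $e_2$. Along $g\exp t\xi_j$, the velocity of $f$ is the
homomorphism $e\mapsto\xi_je\in S$. Since $e$ is parallel, the covariant
derivative of this velocity is $e\mapsto(\xi_j^2e)^S$. Also
$H_{\xi_j}K_{\xi_j}e=(\xi_j^2e)^Q$. Summing over the two geodesics, we get
\[-\Delta e=\tau(f)e+Ae,\qquad \tau(f)e\in S,\quad Ae\in Q,\]
where $\tau(f)$ is the tension field. The last assertion follows.
\end{proof}

\section{EH harmonic maps as matrix coefficients}

The K\"ahler angle $\theta$ of an immersion $f$ is defined by requiring
$f^*\omega_Q$ to be $\cos\theta$ times the induced area form. Constant maps,
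which make up the case $k=l=0$, are counted as having constant K\"ahler angle.
We begin with an observation from \cite{MN}, \S3.

\begin{lemma}\label{angle}
An EH harmonic map $f$ of degree $k$ has constant K\"ahler angle if and only if
it belongs to a pair $(f,\phi)$. In that case $\phi$ is unique up to a constant
factor of modulus one.
\end{lemma}

\begin{proof}
This is clear if $f$ is constant. A harmonic map of the two-sphere is weakly
conformal, because its Hopf differential is holomorphic and hence zero
\cite{EL}. As $|df|^2=-\mathrm{Tr}\,A$ is constant, a non-constant $f$ is
therefore a homothetic immersion. So $\theta$ is constant exactly when the
curvature of $V$ is a constant multiple of the area form. Since $\deg V=k$, this
means that $\mathrm{Hom}(\mathcal O(k),V)$ is flat. On the simply connected
$\CP$, flatness is equivalent to the existence of a parallel unit section
$\phi$, and any two such sections differ by a constant factor.
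\end{proof}

Let $x,y$ be the standard basis of $\C^2$. The irreducible module $W=S^d\C^2$
has the basis $v_i=x^{d-i}y^i$, $0\leq i\leq d$, where $v_i$ has weight $d-2i$
and
\begin{equation}\label{ladder}
Xv_i=i\,v_{i-1},\qquad Yv_i=(d-i)\,v_{i+1}.
\end{equation}
The weight $-k$ occurs exactly when $d=|k|+2l$ with $l\geq0$. Its weight space
is then spanned by
\[v=v_a,\qquad a=(d+k)/2.\]
By the Peter--Weyl theorem \cite{BD}, the space of square-integrable functions
$s$ on $G$ with $s(g\zeta)=\zeta^{-k}s(g)$ is thus the Hilbert sum, over
$l\geq0$, of the spaces $\{g\mapsto\lambda(gv):\lambda\in W^*\}$. By
\eqref{ladder}, $\Delta$ acts on the $l$-th space as the scalar
$2\pi\{2a(d-a)+d\}=\mu_l$. The $\mu_l$ are distinct, so these spaces are the
eigenspaces of $\Delta$.

From now on we fix $k$, $l$ and $d=|k|+2l$, and give $W$ the invariant Hermitian
product with $|v|=1$. A pair is \emph{of type $(k,l)$} if its map is
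$(k,\mathrm{EH}(l))$ harmonic. By Lemma \ref{angle}, the maps in the Main
Theorem are those belonging to such pairs. The space $\mathcal M_{k,l}$ is the
set of gauge equivalence classes of full pairs of type $(k,l)$ with $n=2d$.
Lemma \ref{lift} and the description of the eigenspaces give the following.

\begin{cor}\label{linear}
Pairs of type $(k,l)$ correspond bijectively to the complex linear maps
$E:W\to\C^N$ for which $F(g)=Egv$ satisfies \eqref{herm} and \eqref{quad}.
\end{cor}

Here $F$ determines $E$ because the vectors $gv$ span $W$.

\section{Moduli spaces up to gauge and image equivalence}

The Clebsch--Gordan decomposition \cite{BD} reads
\begin{equation}\label{CG}
W\otimes W=S^{2d}\C^2\oplus S^{2d-2}\C^2\oplus\dots\oplus S^0\C^2,
\end{equation}
and the symmetric tensors are the sum of the terms $S^{2d-4r}\C^2$. We regard
bilinear forms on $W$ as linear forms on $W\otimes W$. Let $\mathcal B_{k,l}$ be
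the space of symmetric complex bilinear forms which vanish on every summand
$S^m\C^2$ with $m\geq2|k|$. The summands are self-dual, and $2d-4r<2|k|$ means
$r>l$. Hence
\begin{equation}\label{B}
\mathcal B_{k,l}\cong\bigoplus_{l<r\leq d/2}S^{2d-4r}\C^2 .
\end{equation}

\begin{prop}\label{solve}
Let $E:W\to\C^N$ be complex linear. Put $F(g)=Egv$ and $B(u,w)=Eu\cdot Ew$. Then
\begin{enumerate}
\item[(a)] $F$ satisfies \eqref{herm} if and only if $E$ is isometric;
\item[(b)] $F$ satisfies \eqref{quad} if and only if $B\in\mathcal B_{k,l}$.
\end{enumerate}
\end{prop}

Both parts come from the following lemma.

\begin{lemma}\label{stair}
Let $\beta$ be a complex bilinear form on $W$, and let $0\leq b\leq d$. Suppose
that, for all $g\in G$,
\[\beta(gv_a,gv_b)=\beta(gXv_a,gv_b)=\beta(gYv_a,gv_b)=0.\]
Then $\beta$ vanishes on every summand $S^m\C^2$ of \eqref{CG} with
$m\geq2|d-a-b|$.
\end{lemma}

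\begin{proof}
We may assume $d>0$. Write $v_{i,j}=v_i\otimes v_j$ for $0\leq i,j\leq d$, and
consider the submodule
\[U=\{u\in W\otimes W:\ \beta(gu)=0\text{ for all }g\in G\}.\]
By the hypothesis and \eqref{ladder}, $U$ contains two vectors $v_{c,b}$ and
$v_{c+1,b}$, one of which is $v_{a,b}$. Put $s=c+b$, and list the $v_{i,j}$ with
$i+j\in\{s,s+1\}$ in order of increasing $i-j$. They form a staircase
\[\dots,\ v_{c,b+1},\ v_{c,b},\ v_{c+1,b},\ v_{c+1,b-1},\ \dots\]
By the Leibniz rule, each term is sent by $Y$ or by $X$ to a combination of its
two neighbours:
\begin{alignat*}{2}
Yv_{i,j}&=(d-j)\,v_{i,j+1}+(d-i)\,v_{i+1,j}&\qquad&(i+j=s),\\
Xv_{i,j}&=i\,v_{i-1,j}+j\,v_{i,j-1}&&(i+j=s+1).
\end{alignat*}
A coefficient is zero only at an end of the list, where that neighbour does not
exist. So whenever $U$ contains a term and one of its neighbours, it contains
the other neighbour too. Hence $U$ contains the whole list.

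In particular $U$ contains all $v_{i,j}$ with $i+j=a+b$, and so every vector of
weight $2(d-a-b)$. Each summand with $m\geq2|d-a-b|$ has a non-zero vector of
this weight. Being irreducible, it lies in $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solve}]
Note that $(\xi F)(g)=Eg\xi v$, and that $X,Y$ span $\mathfrak m\otimes\C$.

(a) Vectors of different weights are orthogonal, so $\langle\xi v,v\rangle=0$
for $\xi\in\mathfrak m$. Thus \eqref{herm} holds if $E$ is isometric.
Conversely, assume \eqref{herm}. The quaternionic structure $x\mapsto y$,
$y\mapsto-x$ of $\C^2$ induces an antilinear bijection $\sigma$ of $W$ which
commutes with $G$ and sends $v_{d-a}$ to $\pm v_a$. The bilinear form
\[\beta(u,w)=\langle Eu,E\sigma w\rangle-\langle u,\sigma w\rangle\]
therefore satisfies the hypothesis of Lemma \ref{stair} with $b=d-a$. So $\beta$
vanishes on every summand, and $E$ is isometric.

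(b) If $F\cdot F=0$, differentiation gives $XF\cdot F=YF\cdot F=0$. So $B$
satisfies the hypothesis of Lemma \ref{stair} with $b=a$. As $|d-2a|=|k|$, we
get $B\in\mathcal B_{k,l}$. Conversely, $v\otimes v$ has weight $-2k$, so it
lies in the sum of the summands with $m\geq2|k|$, and so do its translates. If
$B\in\mathcal B_{k,l}$, then $F(g)\cdot F(g)=B(gv,gv)=0$.
\end{proof}

Let $W_{\R}\cong\R^{2d+2}$ be $W$ with the inner product
$\re\langle\cdot,\cdot\rangle$. For $B\in\mathcal B_{k,l}$, define a norm
$\|B\|$ and a symmetric endomorphism $D_B$ of $W_{\R}$ by
\[\|B\|=\max_{|w|=1}|B(w,w)|,\qquad\re\langle D_Bw,w\rangle=\re B(w,w).\]
Multiplying $w$ by a unit complex number rotates $B(w,w)$ through an arbitrary
angle. Hence
\begin{equation}\label{spec}
\text{the extreme eigenvalues of $D_B$ are $\pm\|B\|$.}
\end{equation}
For a subspace $\R^{p+2}\subset\R^{2d+2}$, we regard $\Gr_p(\R^{p+2})$ as the
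set of points $q\in\Gr_{2d}(\R^{2d+2})$ with $Q_q\subset\R^{p+2}$.

\begin{thm}\label{moduli}
Associate with each pair of type $(k,l)$ the form $B(u,w)=Eu\cdot Ew$, where $E$
is given by Corollary \ref{linear}.
\begin{enumerate}
\item If the pair is full, then $n\leq2d$.
\item For $n=2d$, the form $B$ identifies $\mathcal M_{k,l}$ with the open ball
$\|B\|<1$, which is an open bounded convex body in the module \eqref{B}.
\item The boundary $\|B\|=1$ corresponds in the same way to the gauge
equivalence classes of pairs whose image lies in some
$\Gr_p(\R^{p+2})\subset\Gr_{2d}(\R^{2d+2})$ with $p<2d$.
\item The submanifold $\Gr_p(\R^{p+2})$ is totally geodesic, and is the common
zero set of the sections in $(\R^{p+2})^\perp\subset\Gamma(Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
The formula $R=\sqrt2\,\re E$ is a bijection between complex linear maps
$E:W\to\C^N$ and real linear maps $R:W_{\R}\to\R^N$, and
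\[|Rw|^2=|Ew|^2+\re(Ew\cdot Ew).\]
Under $w\mapsto\ii\,w$ the first term on the right is unchanged and the second
changes sign, so the left side determines both. Moreover, a complex quadratic
form is determined by its real part. By Corollary \ref{linear} and Proposition
\ref{solve}, pairs of type $(k,l)$ therefore correspond bijectively to the real
linear maps $R$ such that
\begin{equation}\label{gram}
R^*R=\id+D_B\quad\text{for some }B\in\mathcal B_{k,l},
\end{equation}
and this $B$ is the form associated with the pair.

Since $\phi[g,z]=R(zgv)$, an element $\psi\in\mathrm O(N)$ acts by
$R\mapsto\psi R$, and the fibres of $V$ span the image of $R$. So $f$ is full if
and only if $R$ is onto. In that case $n+2\leq2d+2$, which proves (1).

Now let $n=2d$, and identify $\R^N$ with $W_{\R}$. By polar decomposition,
$R\mapsto R^*R$ is a bijection from the $\mathrm O(N)$-orbits of endomorphisms
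of $W_{\R}$ onto the positive semi-definite endomorphisms. By \eqref{spec},
$\id+D_B$ is positive semi-definite exactly when $\|B\|\leq1$, and positive
definite exactly when $\|B\|<1$. So \eqref{gram} identifies the gauge
equivalence classes of all pairs of type $(k,l)$ with the closed unit ball, and
the full ones with its interior. The remaining pairs are those for which the
fibres of $V$ lie in a proper subspace $\R^{p+2}$. This proves (2) and (3).

The section of $Q$ defined by a vector $w$ vanishes at $q$ if and only if
$w\perp Q_q$. So the sections in $(\R^{p+2})^\perp$ all vanish at $q$ if and
only if $Q_q\subset\R^{p+2}$. Finally, the reflection in $\R^{p+2}$ fixes
exactly the oriented two-planes contained in $\R^{p+2}$ or in its orthogonal
complement. Thus $\Gr_p(\R^{p+2})$ is open and closed in the fixed set of an
isometry, and is totally geodesic. This proves (4).
\end{proof}

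\begin{rem}\label{T}
The class with parameter $B$ is represented by $R=T=(\id+D_B)^{1/2}$. The value
$B=0$ gives the standard map $f_0([g])=(\C gv)^\perp$, and in general
$f([g])=(T(\C gv))^\perp=T^{-1}f_0([g])$. So $T$ and $D_B$ are the operators $T$
and $D$ of \cite{MN}. As $B\mapsto D_B$ is real linear and injective, the
closure $\overline{\mathcal M_{k,l}}$ taken there is our closed ball.
\end{rem}

We also recover the description of image equivalence in \cite{MN}, \S4, and, for
$k=0$, the rigidity of totally real EH maps in \cite{MN}, \S7.

\begin{cor}
For $n=2d$, the moduli space up to image equivalence is
$\mathbf M_{k,l}=\mathcal M_{k,l}/S^1$, where $S^1$ acts by scalar
multiplication. If $|k|\leq1$, every full $(k,\mathrm{EH}(l))$ harmonic map of
constant K\"ahler angle has $n=2d$ and is image equivalent to the standard map.
\end{cor}

\begin{proof}
By Lemma \ref{angle}, $f$ determines $\phi$ up to a factor $\zeta\in S^1$. This
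factor multiplies $E$ by $\zeta$ and $B$ by $\zeta^2$. If $|k|\leq1$, the sum
\eqref{B} is empty, so the surjection $R$ is an isometry by \eqref{gram}.
\end{proof}

\section{A correspondence between different EH constants}

The summands of \eqref{B} are $S^{2|k|-4}\C^2,\ S^{2|k|-8}\C^2,\dots$, whatever
the value of $l$. So $\mathcal B_{k,l}\cong\mathcal B_{k,l-1}$ for $l\geq1$. We
now identify $B$ with $D=D_B$. By \eqref{spec}, $\|B\|$ is the operator norm
$|D|_{op}$.

\begin{thm}\label{corr}
Let $l\geq1$, and let $L:\mathcal B_{k,l}\to\mathcal B_{k,l-1}$ be any linear
isomorphism. Then
\[(\id+D)^{\frac12}\longmapsto
\Bigl(\id+\frac{|D|_{op}}{|LD|_{op}}\,LD\Bigr)^{\frac12}\quad(D\neq0),
\qquad\id\longmapsto\id,\]
is a one-to-one correspondence between $\mathcal M_{k,l}$ and
$\mathcal M_{k,l-1}$.
\end{thm}

\begin{proof}
The map $D\mapsto(|D|_{op}/|LD|_{op})\,LD$ preserves the norm, and its inverse
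is given by the same formula with $L^{-1}$ in place of $L$. So it maps one open
unit ball bijectively onto the other. Apply Theorem \ref{moduli} and Remark
\ref{T}.
\end{proof}

\begin{rem}
Main Theorem 2 of \cite{MN} is the following choice of $L$. Let $\omega$ be the
invariant symplectic form on $\C^2$. The contraction operator
\[\mathcal C(u^d\otimes w^d)=\omega(u,w)\,u^{d-1}\otimes w^{d-1}
\qquad(u,w\in\C^2)\]
is equivariant. It maps $S^d\C^2\otimes S^d\C^2$ onto
$S^{d-1}\C^2\otimes S^{d-1}\C^2$, because the tensors on the right span that
space. By Schur's lemma it kills the top summand of \eqref{CG}, and can be
rescaled on each of the others to an isometry onto the summand of the same type.
The result is the modified contraction operator $\tilde{\mathcal C}$. Identify
forms with tensors by self-duality. The summands of $\mathcal B_{k,l}$ have
highest weight at most $2|k|-4<2d-2$, so neither of two successive contractions
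kills them. Thus $L=\tilde{\mathcal C}^2$ is an isomorphism of
$\mathcal B_{k,l}$ onto $\mathcal B_{k,l-1}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC}
A. Abdesselam, J. Chipalkatti,
\emph{The bipartite Brill--Gordan locus and angular momentum},
Transform. Groups \textbf{11} (2006); arXiv:math/0502542.

\bibitem{BO}
S. Bando, Y. Ohnita,
\emph{Minimal $2$-spheres with constant curvature in $P_n(\C)$},
J. Math. Soc. Japan \textbf{39} (1987), 477--487.

\bibitem{BJRW}
J. Bolton, G.R. Jensen, M. Rigoli, L.M. Woodward,
\emph{On conformal minimal immersions of $S^2$ into $\C\mathrm P^n$},
Math. Ann. \textbf{279} (1988), 599--620.

\bibitem{BW}
J. Bolton, L.M. Woodward,
\emph{Congruence theorems for harmonic maps from a Riemann surface into
$\C\mathrm P^n$ and $S^n$},
J. London Math. Soc. (2) \textbf{45} (1992), 363--376.

\bibitem{BD}
T. Br\"ocker, T. tom Dieck,
\emph{Representations of Compact Lie Groups},
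Graduate Texts in Mathematics 98, Springer, New York, 1985.

\bibitem{CXX}
Q.-S. Chi, Z. Xie, Y. Xu,
\emph{Structure of minimal $2$-spheres of constant curvature in the complex
hyperquadric},
Adv. Math. \textbf{391} (2021); arXiv:1903.11641.

\bibitem{DW}
M.P. do Carmo, N.R. Wallach,
\emph{Minimal immersions of spheres into spheres},
Ann. of Math. \textbf{93} (1971), 43--62.

\bibitem{EL}
J. Eells, L. Lemaire,
\emph{A report on harmonic maps},
Bull. London Math. Soc. \textbf{10} (1978), 1--68.

\bibitem{EW}
J. Eells, J.C. Wood,
\emph{Harmonic maps from surfaces to complex projective spaces},
Adv. Math. \textbf{49} (1983), 217--263.

\bibitem{JJ}
Z. Jie, X. Jiao,
\emph{Veronese classification of constant-curvature minimal two-spheres in
complex hyperquadrics},
arXiv:2611.34191.

\bibitem{MN}
O. Macia, Y. Nagatomo,
\emph{Moduli of Einstein--Hermitian harmonic mappings of the projective line
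into quadrics},
Ann. Global Anal. Geom. \textbf{53} (2018); arXiv:1705.06545.

\bibitem{MNT}
O. Macia, Y. Nagatomo, M. Takahashi,
\emph{Holomorphic isometric embeddings of the projective line into quadrics},
Tohoku Math. J. \textbf{69} (2017); arXiv:1408.3178.

\bibitem{Na}
Y. Nagatomo,
\emph{Harmonic maps into Grassmannian manifolds},
arXiv:1408.1504.

\end{thebibliography}
\end{document}
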